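# Scalar products of Macdonald polynomials and positive matrix integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harnad and Orlov related deformations of the Schur scalar product, and the associated hypergeometric τ-functions, to matrix integrals. We extend this relation to Macdonald polynomials for all $0<q,t<1$, with convergent integrals against positive measures on $\mathbb C^n$. The form that multiplies the squared norm of $P_\lambda$ by $f(q^\lambda t^\delta)$ comes from a positive measure for all $q,t$ if and only if $f$ is Schur positive. For series of hypergeometric type, this means that the weight is a Pólya frequency sequence of order $n$. The measure is given explicitly and is identified with the eigenvalue distribution of a Hessenberg matrix with $q$-oscillator entries. Basic hypergeometric series with any number of parameters, and their Jack limits, are special cases.

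## 1 Partitions, Macdonald polynomials and scalar products

### 1.1 Macdonald polynomials

The facts in this section are taken from [Mac, Ch. VI]. Fix $n\ge2$ and $0<q,t<1$. Partitions have at most $n$ parts. We put $\delta=(n-1,\dots,1,0)$ and $q^\lambda t^\delta=(q^{\lambda_i}t^{n-i})_{i\le n}$.

Let $\Lambda_n$ be the algebra of complex symmetric polynomials in $n$ variables. It contains the elementary polynomials $e_r$, the Schur polynomials $s_\lambda$, and the Macdonald polynomials $P_\lambda$ and $Q_\lambda=b_\lambda P_\lambda$. We write $P_\lambda(\mathbf p)$ for the Macdonald function with power sums $\mathbf p=(p_1,p_2,\dots)$. The Cauchy identity reads

$$
e^{\sum_i\xi(\mathbf p,z_i)}=\sum_\lambda P_\lambda(\mathbf p)Q_\lambda(z),\qquad 
\xi(\mathbf p,z)=\sum_{m\ge1}\frac{1-t^m}{1-q^m}\,\frac{p_mz^m}{m}. \tag{1-1}
$$

### 1.2 The torus scalar product and difference operators

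Let $dy$ be normalized Haar measure on the unit torus $\mathbb T^n$, and set

$$
w(y)=\prod_{i\ne j}\frac{(y_i/y_j;q)_\infty}{(ty_i/y_j;q)_\infty},\qquad c(t)=\int w\,dy,\qquad 
\langle g_1,g_2\rangle=\frac1{c(t)}\int g_1\overline{g_2}\,w\,dy .
$$

Then

$$
\langle P_\lambda,Q_\mu\rangle=\delta_{\lambda\mu}\prod_{(i,j)\in\lambda}\frac{1-q^{j-1}t^{n-i+1}}{1-q^jt^{n-i}}. \tag{1-2}
$$

Let $T^\nu g(y)=g(q^\nu y)$, and let $1_I$ be the indicator vector of $I\subset\{1,\dots,n\}$. Macdonald's commuting operators

$$
D_{e_r}=t^{\binom r2}\sum_{|I|=r}\ \prod_{i\in I,\,j\notin I}\frac{1-ty_i/y_j}{1-y_i/y_j}\;T^{1_I}
$$

extend to an algebra homomorphism $f\mapsto D_f$ on $\Lambda_n$, with

$$
D_f=\sum_{\nu\in\mathbb Z_{\ge0}^n}A^f_\nu(y)\,T^\nu,\qquad D_fP_\lambda=f(q^\lambda t^\delta)P_\lambda . \tag{1-3}
$$

The coefficient $A_\nu^f$ depends only on the component of $f$ of degree $|\nu|$. It is therefore defined for power series $f$ as well.

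## 2 Deformed scalar products and series of hypergeometric type

### 2.1 The scalar product $\langle\,,\rangle_f$

Let $f(x_1,\dots,x_n)$ be a real symmetric power series with absolutely summable coefficients. Call $f$ *Schur positive* if all coefficients of its expansion in the $s_\kappa$ are nonnegative. Define a Hermitian form on $\Lambda_n$ by

$$
\langle P_\lambda,P_\mu\rangle_f=f(q^\lambda t^\delta)\,\langle P_\lambda,P_\mu\rangle . \tag{2-1}
$$

An $S_n$-invariant measure $\sigma$ on $\mathbb C^n$ *realizes* this form if $\int g_1\overline{g_2}\,d\sigma=\langle g_1,g_2\rangle_f$ for all $g_1,g_2\in\Lambda_n$. Put

$$
\rho^f_\nu(\eta)=\frac{(A^f_\nu w)(q^{-\nu/2}\eta)}{c(t)},\qquad \eta\in\mathbb T^n . \tag{2-2}
$$

The following is the main result.

**Proposition 2.1.**

(a) *If $f$ is Schur positive, then for all $0<q,t<1$ the functions $\rho_\nu^f$ are continuous and nonnegative, and*

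$$
\langle g_1,g_2\rangle_f=\sum_{\nu\in\mathbb Z_{\ge0}^n}\int_{\mathbb T^n}(g_1\overline{g_2})(q^{\nu/2}\eta)\,\rho^f_\nu(\eta)\,d\eta . \tag{2-3}
$$

*The measure $\sigma_f$ defined by the right side is the only positive realization.*

(b) *Conversely, suppose that $\langle\,,\rangle_f$ has a positive realization along a sequence of parameters with $t\to0$ and $q/t\to0$. Then $f$ is Schur positive.*

Part (b) is proved in Section 3 and part (a) in Section 5. For $f=e_r$ the density is a single product, whose sign can be read off. For a general $s_\kappa$ it is a signed sum of complex terms.

Half-shifted tori like those in (2-3) occur in indices of line operators [GKL, GT]. The positivity considered in [GT] is that of a trace on Hermitian squares. Here the assertion is pointwise, for each coefficient of $D_f$.

### 2.2 Series of hypergeometric type

Let $M(x)=\sum_{k\ge0}m_kx^k$, where $m_0=1$, $m_k\ge0$ and $\sum m_k<\infty$. Set $m_k=0$ for $k<0$. The sequence $(m_k)$ is a *Pólya frequency sequence of order $n$* if all minors of order at most $n$ of the matrix $(m_{j-i})$ are nonnegative. Define

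$$
r(x)=\frac{1-tx/q}{1-x}\,\frac{M(x)}{M(x/q)},\qquad r_\lambda(n)=\prod_{(i,j)\in\lambda}r(q^jt^{n-i}), \tag{2-4}
$$

$$
\langle P_\lambda,Q_\mu\rangle_{r,n}=r_\lambda(n)\delta_{\lambda\mu},\qquad
\tau_r(n,\mathbf p,\mathbf p^*)=\sum_\lambda r_\lambda(n)P_\lambda(\mathbf p)Q_\lambda(\mathbf p^*).
$$

At $t=q$ and $p_m=mt_m$, these are scalar products and τ-functions of the kind studied in [HO].

**Proposition 2.2.** *For fixed $M$, the form $\langle\,,\rangle_{r,n}$ has a positive realization for all $0<q,t<1$ if and only if $(m_k)$ is a Pólya frequency sequence of order $n$. In that case let $f=\prod_iM(x_i)$. If $\sum_m(|p_m|+|p_m^*|)/m<\infty$, then*

$$
\tau_r(n,\mathbf p,\mathbf p^*)=\frac1{f(t^\delta)}\int e^{\sum_i(\xi(\mathbf p,z_i)+\xi(\mathbf p^*,\bar z_i))}\,d\sigma_f(z), \tag{2-5}
$$

*and both sides converge absolutely.*

**Proof.** The ratios of values of $M$ in (2-4) telescope along rows. By (1-2), $\langle\,,\rangle_{r,n}=\langle\,,\rangle_f/f(t^\delta)$.

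We have $f=\sum_\kappa\det(m_{\kappa_i-i+j})\,s_\kappa$. Every minor of order at most $n$ is a skew Jacobi–Trudi determinant. By the Littlewood–Richardson rule it is a nonnegative combination of the Schur coefficients of $f$. So the Pólya condition is equivalent to Schur positivity, and Proposition 2.1 applies.

The measure $\sigma_f$ is supported in the closed unit polydisc, where the expansion (1-1) by degree converges uniformly. Termwise integration gives (2-5). The series converges absolutely by the Bessel and Cauchy–Schwarz inequalities. ∎

For $t=q$, the normal matrix integral was treated in [HO] with a Gaussian weight and in [OS] with general radial weights. For the Jack deformation, oscillatory two-ensemble integrals were given in [MOP]. The $(q,t)$ series go back to [Mac2], and their integral form is described as unclear in [LWYZ]. We know of no earlier result like Proposition 2.1 for $t\ne q$. Pólya frequency conditions are familiar from unitarily invariant ensembles [FKK].

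### 2.3 The main example

Take

$$
M(x)=\prod_{l=1}^m\frac{(a_l'x;q)_\infty}{(a_lx;q)_\infty},\qquad 0<a_l<1,\qquad 
\frac{a_l'}{a_l}\in(-\infty,q^{n-1}]\cup\{q^{n-2},\dots,q,1\}. \tag{2-6}
$$

For one factor, the coefficient of $s_\kappa$ in $f$ is a positive multiple of $\prod_{(i,j)\in\kappa}(a_l-a_l'q^{j-i})$ [Mac, I.3, Ex. 3]. This is nonnegative under (2-6), and products of Schur positive series are Schur positive.

Hence, with $[a]_\lambda=\prod_{(i,j)\in\lambda}(1-aq^{j-1}t^{n-i})$, formula (2-5) represents the basic hypergeometric series

$$
\sum_\lambda\frac{[t]_\lambda}{[q]_\lambda}\prod_{l=1}^m\frac{[a_l]_\lambda}{[a'_l]_\lambda}\;P_\lambda(\mathbf p)Q_\lambda(\mathbf p^*).
$$

The choice $m=1$, $a_1=q$, $a_1'=0$ gives $r_\lambda(n)=[t]_\lambda$. This is the Macdonald analogue of the weight $(n)_\lambda$ of [HO].

## 3 Densities on shifted tori

### 3.1 Shift of contours and uniqueness

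Composition of difference operators gives

$$
A^{fe_r}_\nu=\sum_{\substack{|I|=r\\ \gamma=\nu-1_I\ge0}}A^f_\gamma\;t^{\binom r2}\prod_{i\in I,\,j\notin I}\frac{1-tq^{\gamma_i-\gamma_j}y_i/y_j}{1-q^{\gamma_i-\gamma_j}y_i/y_j}. \tag{3-1}
$$

Iterating expresses $A^f_\nu$ as a sum over lattice paths from $0$ to $\nu$. We write $l_+=\max(l,0)$.

**Lemma 3.1.** *Let $f$ be a homogeneous polynomial. Then $A_\nu^fw$ is holomorphic on*

$$
\mathcal D_\nu=\{y\in(\mathbb C^*)^n:\ tq^{(\nu_i-\nu_j)_+}|y_i/y_j|<1\text{ for }i\ne j\},
$$

*and (2-3) holds, with densities that are a priori complex.*

**Proof.** Along a path, $\gamma_i-\gamma_j$ must step from $l$ to $l+1$ for each $0\le l<\nu_i-\nu_j$. By (3-1),

$$
A_\nu^f=\tilde A_\nu\prod_{i\ne j}(ty_i/y_j;q)_{(\nu_i-\nu_j)_+},
$$

where $\tilde A_\nu$ is polynomial in $t$. Its poles in $(\mathbb C^*)^n$ lie on hyperplanes $y_i=q^ly_j$.

We show that these poles are simple. Put $\ell_\gamma=\sum_iq^{\gamma_i}y_i$. If a difference operator $D$ maps $\Lambda_n$ into polynomials, so does $D\circ e_1-\ell_\gamma D$. This operation multiplies the coefficient of $T^\nu$ by $\ell_\nu-\ell_\gamma$. Perform it for all $\gamma\neq\nu$ with $|\gamma|=|\nu|$, and apply the result to $1$. It follows that $A_\nu^f\prod_\gamma(\ell_\nu-\ell_\gamma)$ is a polynomial.

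A factor vanishes on $y_i=q^ly_j$ only if $\gamma=\nu+m(\epsilon_i-\epsilon_j)$, where the $\epsilon_i$ are the unit vectors. That factor equals $(1-q^m)(q^{\nu_i}y_i-q^{\nu_j-m}y_j)$, so $m$ is determined by $l$. Thus the poles of $A^f_\nu$ are simple. The same holds for $\tilde A_\nu$ when $t\notin q^{\mathbb Z}$, and hence for all $t$ by polynomiality.

Now

$$
A_\nu^fw=\tilde A_\nu\prod_{i\ne j}\frac{(y_i/y_j;q)_\infty}{(tq^{(\nu_i-\nu_j)_+}y_i/y_j;q)_\infty},
$$

and the numerator vanishes on each of those hyperplanes. This proves holomorphy. Finally,

$$
c(t)\langle g_1,g_2\rangle_f=\sum_\nu\int(A^f_\nu w)(y)\,g_1(q^\nu y)\,\overline{g_2(1/\bar y)}\,dy .
$$

The tori $q^{-s\nu}\mathbb T^n$, $0\le s\le\frac12$, lie in $\mathcal D_\nu$. Move the contour to $y=q^{-\nu/2}\eta$. There both $q^\nu y$ and $1/\bar y$ equal $q^{\nu/2}\eta$, which gives (2-3). ∎

**Lemma 3.2.** *If a positive measure $\sigma$ realizes $\langle\,,\rangle_f$, then all $\rho^f_\nu$ are nonnegative and $\sigma=\sigma_f$.*

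**Proof.** As $f$ is bounded on $[0,1]^n$, we have $\int|g|^2d\sigma\le C\max_{\mathbb T^n}|g|^2$ for $g\in\Lambda_n$. Taking high powers of $e_r$ shows that $\sigma$ has compact support.

Let $f_d$ be the homogeneous components of $f$. Since $e_nP_\lambda=P_{\lambda+(1^n)}$,

$$
\int|e_n|^{2m}g_1\overline{g_2}\,d\sigma=\sum_dq^{md}\langle g_1,g_2\rangle_{f_d}\qquad(m\ge0).
$$

A complex measure on a compact interval is determined by its moments. So $\sigma$ is carried by the sets $|e_n|^2=q^d$, and its restriction to the $d$-th set realizes $\langle\,,\rangle_{f_d}$.

By the Stone–Weierstrass theorem on $\mathbb C^n/S_n$, this restriction is the measure of Lemma 3.1. The tori are disjoint and the densities are continuous, so the densities are nonnegative. ∎

### 3.2 Proof of Proposition 2.1(b)

By Lemma 3.2 we may take $f$ homogeneous. Write $[s_\nu]f$ for the Schur coefficient at the decreasing rearrangement of $\nu$, and put $\mathsf n(\nu)=\sum_{i<j}\min(\nu_i,\nu_j)$. We claim that, along the given sequence and uniformly on the torus $|y_i|=2^i$,

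$$
t^{-\mathsf n(\nu)}A^f_\nu\longrightarrow[s_\nu]f\prod_{\nu_i>\nu_j}\frac1{1-y_i/y_j}. \tag{3-2}
$$

This holds for $f=1$, so it suffices to pass from $f$ to $fe_r$. The $(i,j)$ factor in (3-1) behaves as follows:

- if $\gamma_i>\gamma_j$, it tends to $1$;
- if $\gamma_i=\gamma_j$, it tends to $(1-y_i/y_j)^{-1}$;
- if $\gamma_i<\gamma_j$, it equals $t(1+o(1))$.

The resulting power of $t$, including $t^{\binom r2}$, is exactly $t^{\mathsf n(\nu)-\mathsf n(\gamma)}$. The normalized limit of (3-1) is therefore

$$
\prod_{\nu_i>\nu_j}\frac1{1-y_i/y_j}\ \sum_I[s_{\nu-1_I}]f\prod_{\substack{\nu_i=\nu_j\\ i\notin I,\ j\in I}}\frac1{1-y_i/y_j}.
$$

Fix the size of the intersection of $I$ with each block of equal entries of $\nu$. The last product then sums to $1$, by the identity $t^{-\binom r2}D_{e_r}1=t^{-\binom r2}e_r(t^\delta)$ at $t=0$, applied in each block. What remains is Pieri's rule for $[s_\nu](fe_r)$. This proves (3-2).

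For small $t$ the torus $|y_i|=2^i$ lies in $\mathcal D_\nu$, and on it $w\to\prod_{i\ne j}(1-y_i/y_j)$. Hence

$$
t^{-\mathsf n(\nu)}c(t)\int\rho^f_\nu\,d\eta\longrightarrow[s_\nu]f\cdot\mathrm{CT}\prod_{i\ne j,\ \nu_i\le\nu_j}(1-y_i/y_j),
$$

where CT denotes the constant term. Grading by $\deg y_i=\nu_i$ shows that the factors with $\nu_i<\nu_j$ do not contribute. So the constant term is the product of the factorials of the block sizes. The left side is nonnegative by Lemma 3.2, and therefore $[s_\nu]f\ge0$. ∎

## 4 Quantum groups, oscillators and traces

### 4.1 The algebra $U_v(\mathfrak{gl}_n)$

For the standard material of this subsection and the next, see [KS]. Put $v=q^{1/2}$. The algebra $\mathcal U=U_v(\mathfrak{gl}_n)$ has generators $E_j,F_j,v^{\pm H_i}$. With $K_j=v^{H_j-H_{j+1}}$, our conventions are

$$
\Delta E_j=E_j\otimes K_j+1\otimes E_j,\qquad \Delta F_j=F_j\otimes1+K_j^{-1}\otimes F_j,\qquad E_j^*=K_jF_j .
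$$

Modules are finite dimensional and unitary, with integral weights. The irreducible module $V_\kappa$ has character $s_\kappa$.

The $R$-matrix is $R=v^{\sum H_i\otimes H_i}(1+\cdots)$, where the omitted terms raise weights in the first factor. It satisfies the Yang–Baxter equation and

$$
R\Delta=\Delta^{\rm op}R,\qquad(\Delta\otimes1)R=R_{13}R_{23},\qquad R^*=R_{21}=(S\otimes1)R_{21}^{-1}. \tag{4-1}
$$

The element $G=q^{\sum(n-j)H_j}$ implements the square of the antipode $S$. For a module $V$, write $\operatorname{tr}_G=\operatorname{Tr}_V(G\,\cdot)$. If a map $X\otimes V\to X'\otimes V$ intertwines a Hopf subalgebra of $\mathcal U$, so does its partial trace $\operatorname{tr}_G$.

In particular, $\operatorname{tr}_G(R_{21}R)$ is scalar on every irreducible module. Evaluation on a highest weight vector gives, for $V=V_\kappa$,

$$
\operatorname{tr}_G(R^*R)\big|_{V_\gamma}=s_\kappa(q^{\gamma+\delta}). \tag{4-2}
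$$

### 4.2 Matrix coefficients and the Haar state

Let $\mathcal O$ be the $*$-algebra of matrix coefficients. A module $W$ gives a unitary matrix $u_W$ over $\mathcal O$, with

$$
u_{W\otimes W'}=(u_W)_1(u_{W'})_2,\qquad u_{W^*}=(u_W^{-1})^T .
$$

We write $u=(u_{ij})$ for $W=\mathbb C^n$. The characters $\operatorname{Tr}u_W$ commute, and $s_\kappa\mapsto\operatorname{Tr}u_{V_\kappa}$ defines a homomorphism $g\mapsto\chi_g$ on symmetric Laurent polynomials. It takes complex conjugation on $\mathbb T^n$ to $*$.

A functional on $\mathcal O$ acts on $W$ through its value on $u_W$, and convolution of functionals becomes composition. Let $\mathcal U_j$ be generated by $E_i,F_i,v^{\pm H_i}$ with $i\ge j$. Let $h_j$ be the functional that acts as the projection onto $\mathcal U_j$-invariants. Then $h=h_1$ is the Haar state, which is faithful on $\mathcal O$.

By Schur orthogonality, $h$ kills $x'^*x$ when $x,x'$ are coefficients of inequivalent irreducible modules. For one irreducible $W$ with an orthonormal basis,

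$$
h\big((u_W)_{i'l'}^*(u_W)_{il}\big)=\delta_{ll'}\Gamma_{i'i}, \tag{4-3}
$$

where $\Gamma$ does not depend on $l$.

On $\ell^2(\mathbb Z_{\ge0})$ define $N|m\rangle=m|m\rangle$ and $\mathbf a|m\rangle=\sqrt{1-q^{m+1}}\,|m+1\rangle$. Take $n-1$ copies of this oscillator. Let $S_j$ be the identity matrix with the block

$$
\begin{pmatrix}\mathbf a_j&v^{N_j}\\-v^{N_j+1}&\mathbf a_j^*\end{pmatrix}
$$

in rows and columns $j,j+1$. The assignment $u\mapsto S_j$ is one of Soibelman's elementary $*$-representations of $\mathcal O$, denoted $\pi_j$. Put

$$
\omega_j=(1-q^{n-j})\operatorname{Tr}\big(q^{(n-j)N_j}\pi_j(\cdot)\big).
$$

The functional $\omega_j$ factors through the quantum $SU(2)$ attached to the $j$-th simple root. It therefore commutes with $h_l$ for $l\ge j+2$.

**Lemma 4.1.** *For $j<n$, $\;h_j=h_{j+1}\omega_jh_{j+1}$.*

**Proof.** It suffices to treat $j=1$. Put $Y=1-u_{11}u_{11}^*$. We use the description of the quantum disc in [NYM] (see also [Fl]; their indices run in the opposite order). The $\mathcal U_2$-bi-invariant elements of $\mathcal O$ are spanned by the $u_{11}^lY^m$ and their adjoints. The state $h$ vanishes on those with $l>0$, and

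$$
h(Y^m)=\frac{1-q^{n-1}}{1-q^{n-1+m}}.
$$

Since $\pi_1(Y)=q^{N_1}$, the state $\omega_1$ takes the same values. Averaging on both sides with $h_2$ maps $\mathcal O$ to the bi-invariant elements and preserves $h$. ∎

### 4.3 Traces of intertwiners

In this subsection $t=q^{k+1}$ with $k\in\mathbb Z_{\ge0}$. Put

$$
W_\lambda=V_{\lambda+k\delta},\qquad \beta=k(n-1,-1,\dots,-1).
$$

Let $Y_k$ be the irreducible module of lowest weight $-\beta$. It is the analogue of $(S^{nk}\mathbb C^n)^*\otimes\det^k$.

We use the theorem of Etingof and Kirillov [EK, §4]. A nonzero intertwiner $V_\gamma\to V_\gamma\otimes Y_k$ exists exactly when $\gamma-k\delta$ is dominant, and it is then unique up to scale. The intertwiners $\Phi_\lambda:W_\lambda\to W_\lambda\otimes Y_k$ can be normalized so that

$$
\operatorname{Tr}(\Phi_\lambda y^H)=P_\lambda(y)\operatorname{Tr}(\Phi_0y^H)\ne0 . \tag{4-4}
$$

(In [EK] the dual module is used and the quantum parameter is $v^{-1}$. The diagram automorphism and the identity $P_\lambda(\,\cdot\,;q,t)=P_\lambda(\,\cdot\,;q^{-1},t^{-1})$ give the form above. The normalized intertwiners are regular for $0<v<1$.)

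Let $\psi$ be the coordinate functional of the lowest weight vector of $Y_k$. Define

$$
\phi_\lambda=(1\otimes\psi)\Phi_\lambda\in\operatorname{End}W_\lambda,\qquad \Theta_\lambda=\operatorname{Tr}(\phi_\lambda u_{W_\lambda})\in\mathcal O .
$$

**Lemma 4.2.** *The operator $\phi_\lambda$ raises weights by $\beta$ and commutes with $E_j,F_j,K_j$ for $j\ge2$. Moreover $\Theta_0\neq0$ and $\Theta_\lambda=\chi_{P_\lambda}\Theta_0$.*

**Proof.** For $j\ge2$, the vectors $-\beta\pm(\epsilon_j-\epsilon_{j+1})$ are not weights of $Y_k$. So $\psi$ is invariant under these generators, and the first statement follows. Irreducibility of $Y_k$ gives $\phi_0\neq0$, and irreducibility of $W_0$ then gives $\Theta_0\ne0$.

Decompose $V_\kappa\otimes W_0$ into irreducible modules. Each diagonal block of the intertwiner $1\otimes\Phi_0$ is zero or a multiple of some $\Phi_\mu$. Hence $\chi_{s_\kappa}\Theta_0=\sum c_\mu\Theta_\mu$. Taking the trace against $y^H$ instead, (4-4) shows that the same coefficients satisfy $s_\kappa=\sum c_\mu P_\mu$. The last claim follows by linearity. ∎

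## 5 The matrix model

### 5.1 A Hessenberg matrix of operators

Fix a partition $\kappa$ and put $V=V_\kappa$. Regard the action of $R$ on $\mathbb C^n\otimes V$ as a matrix $L$ with entries in $\operatorname{End}V$. It is upper triangular, with $L_{jj}=v^{H_j}$. For $|\zeta|=1$ define

$$
U=S_1\cdots S_{n-1}\operatorname{diag}(1,\dots,1,\zeta),\qquad Z=UL .
$$

The entries of $Z$ are operators on $\ell^2(\mathbb Z_{\ge0})^{\otimes(n-1)}\otimes V$, bounded uniformly in $\zeta$. They satisfy

$$
Z_{ij}=0\quad(i>j+1),\qquad Z_{j+1,j}=-v^{N_j+H_j+1}. \tag{5-1}
$$

The matrix $U$ is a quantum version of the unitary Hessenberg matrices of [KN].

The assignment $u\mapsto U$ is a $*$-representation $\pi_\zeta$ of $\mathcal O$. By (4-1), the rule $u_W\mapsto u_WR_{W,V}$ defines an algebra homomorphism $\iota:\mathcal O\to\mathcal O\otimes\operatorname{End}V$. The composite $\pi_\zeta\iota$ sends $u$ to $Z$.

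For $g\in\Lambda_n$ put $\hat g=\pi_\zeta\iota(\chi_g)$. Thus $\hat e_r$ is the sum of the principal quantum minors of $Z$ of order $r$. Set

$$
\mathcal E=\sum_{j<n}(n-j)(N_j+H_j),\qquad 
I_\kappa(g_1,g_2)=\prod_{j<n}(1-t^j)\int_{\mathbb T}\operatorname{Tr}\big(t^{\mathcal E}\,\hat g_2^{\,*}\hat g_1\big)\,d\zeta .
$$

**Proposition 5.1.** *The operators $\hat e_1,\dots,\hat e_n$ and their adjoints all commute. For all $0<q,t<1$,*

$$
I_\kappa(g_1,g_2)=\langle g_1,g_2\rangle_{s_\kappa}. \tag{5-2}
$$

For example, take $n=2$ and $V=\mathbb C^2$, with matrix units $e_{ij}$. Then $\hat e_1=\mathbf a\,v^{H_1}+\zeta\mathbf a^*v^{H_2}+(1-q)v^Ne_{21}$, and

$$
I_{(1)}(e_1,e_1)=\frac{1-q}{1-qt}\big[(1+qt)+t(t+q)+t(1-q)(1-t)\big]=\frac{(1-q)(1+t)}{1-qt}\,(1+qt).
$$

The last expression is $\langle e_1,e_1\rangle\,s_{(1)}(qt,1)$, as (5-2) requires.

### 5.2 Proof of Proposition 5.1

**Step 1: commutativity.** Let $x=\operatorname{Tr}(Au_W)$ and $x'=\operatorname{Tr}(A'u_{W'})$. By unitarity and (4-1),

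$$
\iota(x')^*=\operatorname{Tr}\big(\bar A'\,u_{W'^*}\,R_{21}^{-1}\big),\qquad \bar A'=(A'^*)^T .
$$

Put $X=W'^*\otimes W$ and label the factors of $X\otimes V$ by $1,2,3$. Then

$$
\iota(x')^*\iota(x)=\operatorname{Tr}_X\big((\bar A'\otimes A)\,u_X\,R_{31}^{-1}R_{23}\big). \tag{5-3}
$$

Take $A=1$ and $A'=1$. The product in the opposite order is $\operatorname{Tr}_{W\otimes W'^*}(u_{W\otimes W'^*}R_{13}R_{32}^{-1})$. The Yang–Baxter equation gives

$$
R_{21}^{-1}R_{31}^{-1}R_{23}=R_{23}R_{31}^{-1}R_{21}^{-1}.
$$

So the two matrices under the traces are conjugate by the numerical intertwiner $\mathrm{flip}\circ R_{21}^{-1}:X\to W\otimes W'^*$, and their traces agree. Since characters commute among themselves, the first assertion follows. (This is the familiar commutativity of holomorphic and antiholomorphic characters on a complex quantum group.)

In Steps 2–5, $t=q^{k+1}$ with $k\in\mathbb Z_{\ge0}$. For a functional $\omega$ on $\mathcal O$ put

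$$
\mathcal F(\omega)=(\omega\otimes\operatorname{tr}_G)\big(\iota(\Theta_\mu)^*\iota(\Theta_\lambda)\big).
$$

We compute $\mathcal F(h)$ in two ways.

**Step 2: Schur orthogonality.** For $\lambda\ne\mu$, $\mathcal F(h)=0$. For $\lambda=\mu$, write $\iota(\Theta_\lambda)=\sum(\phi_\lambda)_{ji}(u_{W_\lambda})_{il}R_{lj}$. The factor $\delta_{ll'}$ in (4-3) contracts the two $R$-matrices to $R^*R$. By (4-2),

$$
\mathcal F(h)=\delta_{\lambda\mu}\,s_\kappa(q^\lambda t^\delta)\,h(\Theta_\lambda^*\Theta_\lambda). \tag{5-4}
$$

**Step 3: reduction to oscillators.** Let $X=W_\mu^*\otimes W_\lambda$. By (5-3),

$$
\mathcal F(\omega)=\operatorname{Tr}_X(\Psi\,\omega\,\Omega),\qquad\Psi=\bar\phi_\mu\otimes\phi_\lambda,\qquad\Omega=\operatorname{tr}_G(R_{31}^{-1}R_{23}).
$$

The operator $\Psi$ preserves weights. By Lemma 4.2, each of its factors commutes with the Hopf $*$-subalgebra generated by $E_j,F_j,K_j^{\pm1}$, $j\ge2$. Hence $\Psi$ commutes with $\mathcal U_2$, and with $h_j$ for $j\ge2$.

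Followed by the flip, $R_{31}^{-1}R_{23}$ is an intertwiner $X\otimes V\to V\otimes X$. Composing it with a $\mathcal U_j$-invariant covector $\varepsilon$ on $X$ gives a $\mathcal U_j$-intertwiner $X\otimes V\to V$. Its partial trace $\varepsilon\Omega$ is again an invariant covector. Thus $h_j\Omega=h_j\Omega h_j$. Cyclicity of the trace now gives

$$
\mathcal F(h_j\,\omega\,h_j)=\mathcal F(\omega\,h_j)\qquad(j\ge2).
$$

Combine this with Lemma 4.1, and recall that $h_{j+1}$ commutes with $\omega_1,\dots,\omega_{j-1}$:

$$
\mathcal F(\omega_1\cdots\omega_{j-1}h_j)=\mathcal F(h_{j+1}\omega_1\cdots\omega_jh_{j+1})=\mathcal F(\omega_1\cdots\omega_jh_{j+1}).
$$

So $\mathcal F(h)=\mathcal F(\omega_1\cdots\omega_{n-1}h_n)$. The functional $h_n$ is the average over $\zeta$. With $B=\pi_\zeta\iota(\Theta_0)$, Lemma 4.2 therefore gives

$$
\mathcal F(h)=\prod_{j<n}(1-q^j)\int\operatorname{Tr}\big(q^{\mathcal E}B^*\hat P_\mu^{\,*}\hat P_\lambda B\big)\,d\zeta . \tag{5-5}
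$$

**Step 4: evaluation of $B$.** The module $W_0$ occurs in $(\mathbb C^n)^{\otimes d}$, where $d=k\binom n2$. So $\Theta_0$ is a combination of monomials $u_{i_1j_1}\cdots u_{i_dj_d}$ with

$$
\sum_s(\epsilon_{j_s}-\epsilon_{i_s})=\beta=k\sum_{j<n}(n-j)(\epsilon_j-\epsilon_{j+1}).
$$

Pairing with $\delta$ gives $\sum_s(i_s-j_s)=d$. By (5-1), a monomial survives the substitution $u\mapsto Z$ only if $i_s=j_s+1$ for every $s$. It then contains $Z_{j+1,j}$ exactly $k(n-j)$ times. These entries commute, so

$$
B=C\,v^{k\mathcal E},
$$

with a constant $C$ independent of $\kappa$ and $\zeta$. (Classically, $\Theta_0$ is a power of the determinant $\det(\epsilon_1,Z\epsilon_1,\dots,Z^{n-1}\epsilon_1)$, which also appears in the matrix model of [Po].)

Inside (5-5), the factors $q^{\mathcal E}$, $B^*$ and $B$ combine into $|C|^2t^{\mathcal E}$. Compare with (5-4). The case $\kappa=\lambda=\mu=0$ shows that $C\ne0$, since $h(\Theta_0^*\Theta_0)>0$. We obtain

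$$
I_\kappa(P_\lambda,P_\mu)=\delta_{\lambda\mu}\,s_\kappa(q^\lambda t^\delta)\,I_0(P_\lambda,P_\lambda). \tag{5-6}
$$

**Step 5: the case $\kappa=0$.** Here $\iota$ is the identity. So $I_0(g_1,g_2)$ is the value of a linear functional on the symmetric Laurent polynomial that equals $g_1\overline{g_2}$ on $\mathbb T^n$. This functional takes the value $1$ on $1$. By (5-6) it kills $P_\lambda e_n^{-m}$ unless $\lambda=(m^n)$.

These conditions determine the functional, and integration against $w/c(t)$ also satisfies them. Hence $I_0=\langle\,,\rangle$. This proves (5-2) for $t=q^{k+1}$.

**Step 6: continuation in $t$.** Fix $q$, $g_1$ and $g_2$. The operators $\hat g_i$ do not depend on $t$. The eigenvalues of $\mathcal E$ are nonnegative integers, with multiplicities of polynomial growth. Hence both sides of

$$
c(t)\,I_\kappa(g_1,g_2)=\int(D_{s_\kappa}g_1)\,\overline{g_2}\,w\,dy
$$

are holomorphic in $|t|<1$. They agree at the points $q^{k+1}$, which accumulate at $0$. So they agree everywhere. ∎

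### 5.3 Proof of Proposition 2.1(a)

For $0<t<1$, the operator $t^{\mathcal E}$ is positive and of trace class. Apply the spectral theorem to the commuting normal operators $\hat e_1,\dots,\hat e_n$ in this state, and average over $\zeta$. This writes $I_\kappa$ as the integral against a positive measure on the space of values of $(e_1,\dots,e_n)$, which is $\mathbb C^n/S_n$.

By (5-2), the symmetric lift of this measure realizes $\langle\,,\rangle_{s_\kappa}$. Lemma 3.2 gives $\rho_\nu^{s_\kappa}\ge0$.

Now let $f=\sum c_\kappa s_\kappa$ with $c_\kappa\ge0$. The positive measure $\sum c_\kappa\sigma_{s_\kappa}$ has finite mass $f(t^\delta)$ and lies in the closed unit polydisc. It realizes $\langle\,,\rangle_f$, and its densities are the $\rho_\nu^f$. Uniqueness is Lemma 3.2. ∎

## 6 Special values and the Jack limit

### 6.1 The normal matrix model

Let $\Delta(y)$ now denote the Vandermonde determinant. At $t=q$ we have $D_f=\Delta^{-1}f(T^{\epsilon_1},\dots,T^{\epsilon_n})\Delta$. For $f=\prod M(x_i)$, formula (2-2) becomes

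$$
\rho^f_\nu=\frac1{n!}\,|\Delta(z)|^2\prod_im_{\nu_i},\qquad z=q^{\nu/2}\eta .
$$

This is the normal matrix model of [HO, OS] with a discrete radial weight. It is positive whenever all $m_k\ge0$.

That freedom is lost under deformation. For $n=2$ and $M=1+x^2$, formula (3-1) gives

$$
A^f_{(1,1)}(q^{-1/2}\eta)=\frac{(1+q)(1-t)(q-t)}{|1-q\eta_1/\eta_2|^2}.
$$

By Lemma 3.2, no positive realization exists when $t>q$.

**Remark.** Proposition 2.1 describes exactly the $f$ that are admissible for all parameters at once. At one fixed pair $(q,t)$ the admissible set can be larger, as the case $t=q$ shows. For that set we have only the criterion $\rho_\nu^f\ge0$ for all $\nu$.

### 6.2 Jack polynomials

**Proposition 6.1.** *Let $\theta>0$ and $m\ge m'\ge0$. Let $\alpha_1,\dots,\alpha_m>-1$, and let $\alpha'_l-\alpha_l\in\{0,1,\dots,n-2\}\cup[n-1,\infty)$ for $l\le m'$. Put*

$$
r(s)=\frac{s+\theta-1}{s}\;\frac{\prod_{l\le m}(s+\alpha_l)}{\prod_{l\le m'}(s+\alpha'_l)}.
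$$

*There is a probability measure $\sigma$ on $\mathbb C^n$ such that the Jack polynomials of parameter $1/\theta$ satisfy*

$$
\int P_\lambda\overline{Q_\mu}\,d\sigma=\delta_{\lambda\mu}\prod_{(i,j)\in\lambda}r\big(j+\theta(n-i)\big).
$$

**Proof.** In (2-6) take $t=q^\theta$ and $a_l=q^{1+\alpha_l}$. Take $a'_l=q^{1+\alpha_l'}$ for $l\le m'$ and $a_l'=0$ otherwise. Dilate the probability measure $\sigma_f/f(t^\delta)$ by $(1-q)^{-(m-m')/2}$.

As $q\to1$, Macdonald polynomials tend to Jack polynomials. So all the moments $\int g_1\overline{g_2}$ converge to the values prescribed above. The family of measures is therefore tight, and each $g_1\overline{g_2}$ is uniformly integrable. Any weak limit point has the required moments. ∎

For $\theta=1$, $m=1$, $m'=0$ and $\alpha_1=0$, the product is $(n)_\lambda$, the main example of [HO]. For the Gaussian matrix ensembles associated with $\theta=\frac12$ and $\theta=2$, see [XCR].
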